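# Fast rates for learning the latent distribution in round-robin paired comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diel, Le Corff and Lerasle studied the maximum likelihood estimator (MLE) of the strength distribution of $N$ players who each play $n$ round-robin games. They bounded its excess risk by a multiple of $n\varepsilon^{-6n^2}N^{-1/2}$ and left fast rates open. Under their hypothesis, we prove an oracle inequality with fast rates. For classes of entropy dimension $D$ the rate is $D\log N/N$, with constants polynomial in $n$ and $\log(1/\varepsilon)$. For analytic kernels, including Bradley–Terry, the MLE over all distributions has risk $O(\log N/N)$. Neither rate can be improved in general. We also show that three rounds identify the Bradley–Terry strength distribution up to scale, and that two do not.

## 1. Setting and previous results

Let $N$ be even and $2\le n<N/4$. The players have i.i.d. strengths $V_1,\dots,V_N\in\mathcal V$ with unknown law $\pi_*$. They play the first $n$ rounds of the round-robin schedule of [2]. Given the strengths, the games are independent, and the game between $i<j$ has outcome $x$ with known probability $k(x,V_i,V_j)$. The outcome set $\mathcal X$ is finite and has at least two elements. Let $P_\pi$ be the law of the vector $X$ of outcomes when the strengths have law $\pi$.

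Given a class $\Pi$ of laws, $\hat\pi\in\Pi$ denotes any estimator with
$$\log P_{\hat\pi}(X)\ge\sup_{\pi\in\Pi}\log P_\pi(X)-1 .$$
We use the hypothesis of [2].

**(A)** Each $\pi\in\Pi\cup\{\pi_*\}$ is carried by a set $S_\pi$ such that $k\ge\varepsilon>0$ on $\mathcal X\times S_\pi^2$.

With $q=\lfloor (N/2-1)/(n-1)\rfloor$, the excess risk of [2] is
$$R(\pi)=R(\pi_*,\pi)=\lim_{N\to\infty}q^{-1}\,\mathrm{KL}(P_{\pi_*}\|P_\pi).$$
Write $\|\pi-\pi'\|=\sup_E|\pi(E)-\pi'(E)|$. Let $H(u)$ be the logarithm of the least number of sets of diameter at most $u$ that cover $\Pi$.

**Previous results.** The main theorem of Diel, Le Corff and Lerasle [2, Theorem 3], whose proof uses $\pi_*\in\Pi$, states that with probability at least $1-e^{-t}$,
$$R(\hat\pi)\le \frac{c\,n\,\varepsilon^{-6n^2}}{\sqrt N}\Big(\int_0^\infty\sqrt{\tilde H(u)}\,du+\sqrt t\Big). \tag{1}$$
Here $\tilde H\ge H$ is the entropy for a slightly larger distance. To my knowledge this is the best bound stated for this estimator and risk. Le Corff, Lerasle and Vernet [8] obtained slow posterior contraction rates for the same risk. Both papers leave open fast rates and the margin condition needed to prove them. In [2] it is also noted that the laws indistinguishable from $\pi_*$ are hard to describe for fixed $n$.

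Fast rates are known in neighbouring settings.

- Lehéricy [9] treats finite-state hidden Markov models, with a remainder of order at least $(\log N)^{10}/N$.
- Aubert, Lehéricy and Reynaud-Bouret [1] treat general dependent data and $D$-dimensional Lipschitz models. They bound a random conditional Kullback–Leibler loss at rate $D(\log N)^2/N$. Their bound contains the squared Lipschitz constant of the conditional log-likelihoods, for which the estimate in [2] is exponential in $n^2$.
- Hundrieser and Manole [6] obtain exact minimax rates for the nonparametric MLE in i.i.d. Gaussian mixtures. There the density is linear in the mixing law, whereas here it is not.

Jadbabaie, Makur and Shah [7] estimate the strength distribution in a different regime, where individual strengths can be estimated first.

## 2. New results

Put
$$M=q-1,\qquad B=n(n-1)\log(1/\varepsilon),\qquad L(\pi)=\log\frac{P_{\pi_*}(X)}{P_\pi(X)}.$$
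Since $\varepsilon\le1/2$, we have $B>1$. Since $q\ge2$ and $N/2\le(q+1)(n-1)$, we have $N/(6n)\le M\le N$. Probabilities are computed under $\pi_*$. The constants $c,C$ are universal unless stated otherwise.

The first result is the margin condition, in the form of a Bernstein inequality.

**Theorem 1.** Assume (A). For each $\pi\in\Pi$ and $t\ge1$, with probability at least $1-e^{-t}$,
$$|L(\pi)-MR(\pi)|\le C\Big(\sqrt{BMR(\pi)\,t}+Bt\Big).$$

**Theorem 2.** Assume (A), with $\pi_*$ not necessarily in $\Pi$. For $\eta,\delta\in(0,1]$ and $t\ge1$, with probability at least $1-e^{-t}$,
$$R(\hat\pi)\le(1+\eta)\inf_\Pi R+\frac{Cn^3\log(1/\varepsilon)}{\eta N}\big(H(\delta)+t\big)+C\min\Big\{n\varepsilon^{-n}\delta,\ \frac{\varepsilon^{-3n^2}}{\sqrt N}\Big(\int_0^\delta\sqrt{H(u)}\,du+\delta\sqrt t\Big)\Big\}.$$

When $\pi_*\in\Pi$, Theorem 2 has the following consequences.

- If $H(u)\le D\log(A/u)$, the choice $\delta=\varepsilon^n/N$ gives
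$$R(\hat\pi)\le Cn^3\log(1/\varepsilon)\,\frac{D\log(AN)+Dn\log(1/\varepsilon)+t}{N}. \tag{2}$$
This tends to zero even for $n=o(N^{1/4})$. The bound (1) requires $n=O(\sqrt{\log N})$.
- For fixed $n$ and every fixed class for which (1) is finite, the risk is $o_P(N^{-1/2})$. To see this, let $N\to\infty$ and then $\delta\to0$.
- If $H(u)=O(u^{-p})$ with $p<2$, the rate is $N^{-2/(2+p)}$. For $p\ge2$, where (1) may be infinite, it is $N^{-1/(1+p)}$.

The class of all laws on an interval has infinite entropy, so (1) says nothing about it. The next theorem covers this class.

**Theorem 3.** Let $\mathcal V$ be a compact interval, and let each $k(x,\cdot,\cdot)$ be positive and real analytic on a neighbourhood of $\mathcal V^2$. There is $C_0=C_0(k,\mathcal V,n)$ with the following property. For every $\pi_*$, every class $\Pi\ni\pi_*$ and every $t\ge1$, with probability at least $1-e^{-t}$,
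$$R(\hat\pi)\le C_0\,\frac{\log N+t}{N}.$$

In the Bradley–Terry model, strength $v$ beats strength $w$ with probability $v/(v+w)$. There (A) implies that each law can be rescaled into $[1,1/\varepsilon]$, which changes neither $P_\pi$ nor $R$. So Theorem 3 applies to every well-specified Bradley–Terry class satisfying (A).

Call $r_N$ a *lower bound* over a class if, for every estimator $\tilde\pi$, some $\pi_*$ in the class has $P_{\pi_*}(R(\pi_*,\tilde\pi)\ge r_N)\ge1/2$.

**Theorem 4.** Fix $n\ge2$. The following hold for large $N$, with $c>0$ depending only on $n$, $k$ and $\mathcal V$.

(a) There is a kernel as in Theorem 3 for which $c\log N/N$ is a lower bound over all laws.

(b) There is a kernel $k\ge4^{-4}$ such that, for every $D\ge1$ and $N\ge N_0(n,D)$, $cD\log N/N$ is a lower bound over some class with $H(u)\le D\log(1/u)$ for all $u\le1$.

(c) For Bradley–Terry on a nondegenerate compact interval of $(0,\infty)$, $c\sqrt{\log N}/N$ is a lower bound over all laws.

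Thus the logarithms in (2) and Theorem 3 are necessary. The last result explains what small risk means in the Bradley–Terry model.

**Theorem 5.** Consider Bradley–Terry on $\mathcal V=[v_-,v_+]$, where $0<v_-<v_+$. If $n\ge3$, then $R(\pi_*,\pi)=0$ if and only if $\pi$ is the image of $\pi_*$ under a dilation $v\mapsto\lambda v$. In that case the Wasserstein distance from the MLE over all laws to the set of dilations of $\pi_*$ tends to zero in probability. For $n=2$ the characterisation is false.

I do not claim that the power of $n$ in (2) is optimal. For the Bradley–Terry kernel itself, a factor $\sqrt{\log N}$ separates Theorems 3 and 4(c).

## 3. Preliminaries

### Blocks

We recall the decomposition of [2, Lemma 1]. Name the players $a_i=2i+1$ and $b_i=2i+2$. In round $s+1$, player $a_i$ meets $b_{i+2s}$ whenever $i\ge1$ and $i+2s\le N/2-1$.

Consider the infinite graph with edges $a_ib_{i+2s}$, for $i\in\mathbb Z$ and $0\le s<n$. Its $l$-th *group* is
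$$\{a_i:(l-1)(n-1)<i\le l(n-1)\}\cup\{b_i:l(n-1)<i\le(l+1)(n-1)\}.$$
Every edge lies within a group or joins consecutive groups. Let $W_l$ be the vector of strengths in group $l$. The *block* $Y_l$ lists the outcomes of the $n(n-1)$ games within group $l+1$ or between groups $l$ and $l+1$.

The $W_l$ are i.i.d. Given them, the blocks are independent with laws $\mathsf k(\cdot,W_l,W_{l+1})$, where
$$\nu:=e^{-B}\le\mathsf k\le1 .$$
Let $p_\pi$ be the law of the stationary process $(Y_l)_{l\in\mathbb Z}$. The tournament consists of $Y_1,\dots,Y_{M-1}$ and $nN/2-(q-2)n(n-1)\le3n(n-1)$ further games.

For finite $I\subset\mathbb Z$ put $L_I=\log\big(p_{\pi_*}(Y_I)/p_\pi(Y_I)\big)$, with $L_\emptyset=0$. We use two facts.

**(F1)** Under every $\pi$, disjoint sets of blocks are independent if no block of one is adjacent to a block of another. Hence $L_I$ is additive over such sets.

**(F2)** Adding one game multiplies a likelihood by a factor in $[\varepsilon,1]$. Hence adding a block to $I$ changes $L_I$ by at most $B$, and $|L(\pi)-L_{[1,M-1]}|\le3B$.

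Let $R_j=\mathbb E L_{[1,j]}\ge0$, so that $R=\lim R_j/j$. Delete the blocks $j,2j,\dots,lj$ from $[1,lj]$. Data processing, (F1) and (F2) give $lR_{j-1}\le R_{lj}\le l(R_{j-1}+B)$. Dividing by $l$ and letting $l\to\infty$,
$$R_{j-1}\le jR\le R_{j-1}+B\qquad(j\ge1). \tag{3}$$
In particular $R\le B$.

We realise $Y_l$ as a function of $(W_l,W_{l+1},U_l)$, with independent uniform variables $U_l$. The pairs $\xi_l=(W_l,U_l)$ are then i.i.d.

### Regularity

Put
$$\rho(\pi,\pi')=\max_x\Big|\log\frac{P_\pi(x)}{P_{\pi'}(x)}\Big|,\qquad g^{(j)}_\pi(y)=p_\pi(y_0\mid y_{-j:-1}).$$
The quantity $\rho$ also bounds the log-ratios of all marginals of $X$. The next lemma uses standard filter contraction, as does [2]. It is not needed for Theorem 1.

**Lemma 6.** For laws satisfying (A):

(i) $\rho(\pi,\pi')\le2N\varepsilon^{-n}\|\pi-\pi'\|$.

(ii) Changing one block changes $\log\big(p_\pi(y_{1:m})/p_{\pi'}(y_{1:m})\big)$ by at most $Cn\nu^{-3}\|\pi-\pi'\|$.

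(iii) The limit $g_\pi=\lim_j g_\pi^{(j)}\in[\nu,1]$ exists everywhere, and $|\log g_\pi-\log g_\pi^{(j)}|\le B(1-\nu)^j$.

*Proof.* We may assume that $\pi$ and $\pi'$ are carried by a common set as in (A), at the cost of a factor 2. Indeed, if $\|\pi-\pi'\|<1$, the normalisation of $\pi\wedge\pi'$ is carried by $S_\pi\cap S_{\pi'}$ and lies within $\|\pi-\pi'\|$ of both laws. If $\|\pi-\pi'\|=1$, then (i) and (ii) follow from (F2).

For (i), change the law of one player at a time. With the other strengths fixed, that player's games contribute a factor $\phi(v)\in[\varepsilon^n,1]$. Therefore
$$\rho(\pi,\pi')\le N\varepsilon^{-n}\sup_\phi\Big|\int\phi\,d(\pi-\pi')\Big|, \tag{4}$$
where the supremum is over these factors. This proves (i).

Let $\mu=\pi^{\otimes2(n-1)}$, write $\operatorname{osc}f=\sup f-\inf f$, and set
$$\Phi^\pi_yf(w)=\log\int\mathsf k(y,u,w)e^{f(u)}\mu(du).$$
Then $\operatorname{osc}\Phi_y^\pi f\le B$. The derivative of $\Phi^\pi_yf(w)$ in a direction $\psi$ is the mean of $\psi$ under a probability measure. For every $w$, this measure dominates $\nu$ times the normalisation of $e^f\mu$. Integrating along a segment gives
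$$\operatorname{osc}(\Phi_y^\pi f-\Phi_y^\pi f')\le(1-\nu)\operatorname{osc}(f-f'). \tag{5}$$
If $\operatorname{osc}f\le B$, we also have $\|\Phi^\pi_yf-\Phi_y^{\pi'}f\|_\infty\le2n\nu^{-2}\|\pi-\pi'\|$.

The function $f^\pi(w)=\log p_\pi(y_{1:i-1}\mid W_i=w)$ is obtained by iterating these maps from $0$. Hence $\operatorname{osc}(f^\pi-f^{\pi'})\le4n\nu^{-3}\|\pi-\pi'\|$. By symmetry the same holds for $\tilde f^\pi(w)=\log p_\pi(y_{i+1:m}\mid W_{i+1}=w)$. Now
$$p_\pi(y_i\mid y_{1:i-1},y_{i+1:m})=\frac{\iint\mathsf k(y_i,u,w)e^{f^\pi(u)+\tilde f^\pi(w)}\mu(du)\mu(dw)}{\iint e^{f^\pi(u)+\tilde f^\pi(w)}\mu(du)\mu(dw)}.$$
Replacing $f^\pi$ or $\tilde f^\pi$ changes the logarithm of this ratio by at most the oscillation of the change. Replacing $\mu$ by its analogue for $\pi'$ changes it by at most $8n\nu^{-3}\|\pi-\pi'\|$. This proves (ii). The same formula with $\tilde f^\pi=0$, together with $j$ applications of (5), proves (iii). ∎

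Put $s_\pi=g_\pi/g_{\pi_*}-1$. Then $\mathbb E[s_\pi\mid Y_{<0}]=0$. The chain rule and (iii) give $R(\pi)=-\mathbb E\log(1+s_\pi)$. Since $s-\log(1+s)\asymp s^2$ when $1+s\in[\nu,1/\nu]$,
$$R(\pi)\asymp\mathbb E s_\pi^2\asymp\mathbb E(g_\pi-g_{\pi_*})^2, \tag{6}$$
with constants depending only on $\nu$.

We also use **Dudley's inequality** [10, Theorem 8.1.6]. Let $Z$ be a separable process on a metric space $(T,\mathsf d)$ of diameter $\Delta$, with covering numbers $\mathcal N(u)$. Suppose $\mathbb P(|Z_a-Z_b|>x\,\mathsf d(a,b))\le2e^{-x^2}$ for all $a,b$ and $x>0$. Then, with probability at least $1-2e^{-t}$,
$$\sup_{a,b}|Z_a-Z_b|\le C\Big(\int_0^\Delta\sqrt{\log\mathcal N(u)}\,du+\Delta\sqrt t\Big).$$

## 4. Proof of Theorem 1

We cut the process at the length where the expected log-likelihood ratio reaches $B$. Let $h=\min(M,\lfloor B/R\rfloor)\ge1$, with $h=M$ if $R=0$.

**Step 1: short intervals have exponential tails at scale $B$.** The stopping argument is modelled on the Ottaviani and Hoffmann-Jørgensen inequalities [5].

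Since $\mathbb Ee^{-L_I}=1$, we have $\mathbb P(L_I<-u)\le e^{-u}$. Together with (3), this gives
$$\mathbb E(L_{[1,h-1]})^+\le hR+1\le2B.$$
For $u\ge0$ let $\tau_u=\min\{j\ge1:L_{[1,j]}>u\}$ and $F(u)=\mathbb P(\tau_u<h)$. On $\{\tau_u=j\}$, (F2) gives $u<L_{[1,j]}\le u+B$. Deleting block $j+1$, we obtain for all $i\ge j$
$$u-B+L_{[j+2,i]}\le L_{[1,i]}\le u+2B+L_{[j+2,i]}. \tag{7}$$
The variables $L_{[j+2,i]}$ are jointly independent of $\{\tau_u=j\}$ and have nonnegative means. The left side of (7) therefore gives
$$(u-B)F(u)\le\mathbb E\big[L_{[1,h-1]};\,\tau_u<h\big]\le2B,$$
so $F(5B)\le1/2$. The right side of (7) and stationarity give
$$F(u+7B)\le F(u)F(5B)\le F(u)/2.$$
Hence $F(7lB)\le2^{-l}$ for all integers $l\ge0$. Thus every interval $I$ with at most $h-1$ blocks satisfies
$$\mathbb P(|L_I|>u)\le3e^{-u/(11B)}. \tag{8}$$

**Step 2: a martingale.** Let $m=\lceil M/h\rceil\le1+2MR/B$. For $1\le j\le m$ put
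$$\Xi_j=(\xi_i)_{(j-1)h<i\le jh},\qquad I_j=[(j-1)h+1,\,jh-1]\cap[1,M-1].$$
The $\Xi_j$ are independent and determine $\Lambda=L_{[1,M-1]}$. The variable $L_{I_j}$ is a function of $\Xi_j$. Deleting the blocks $(j-1)h$ and $jh$ shows that
$$|\Lambda-L_{I_j}-\Lambda_j|\le2B,$$
where $\Lambda_j$ does not depend on $\Xi_j$.

So the $j$-th increment of the Doob martingale of $\Lambda$ along $\Xi_1,\dots,\Xi_m$ is within $4B$ of $L_{I_j}-\mathbb EL_{I_j}$. It has conditional mean zero and, by (8), conditional exponential tails at scale $B$. Its conditional moment generating function is therefore at most $e^{C\lambda^2B^2}$ for $|\lambda|\le c/B$. For these $\lambda$,
$$\log\mathbb Ee^{\lambda(\Lambda-\mathbb E\Lambda)}\le C\lambda^2B^2m\le C\lambda^2(B^2+2BMR).$$
Chernoff's bound gives the claimed inequality for $\Lambda-\mathbb E\Lambda$. Finally $|L(\pi)-\Lambda|\le3B$ by (F2), and $|\mathbb E\Lambda-MR|\le B$ by (3). ∎

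## 5. Proof of Theorem 2

Let $Z(\pi)=L_{[1,M-1]}-\mathbb EL_{[1,M-1]}$. It is within $4B$ of $L(\pi)-MR(\pi)$. Take any partition of $\Pi$ into $e^{H_0}$ cells, and let $\omega$ be the largest oscillation of $Z$ on a cell.

In each cell choose $\pi'$ with $MR(\pi')\le1+M\inf_{\rm cell}R$. Apply Theorem 1 to these points, with a union bound and the AM–GM inequality. With probability at least $1-e^{-t}/3$, every $\pi\in\Pi$ satisfies
$$|L(\pi)-MR(\pi)|\le\frac\eta3MR(\pi)+\frac{CB}{\eta}(H_0+t)+\omega .$$
We have $L(\hat\pi)\le L(\pi)+1$ for all $\pi\in\Pi$, and $(1+\eta/3)/(1-\eta/3)\le1+\eta$. Hence, on this event,
$$MR(\hat\pi)\le(1+\eta)M\inf_\Pi R+\frac{CB}\eta(H_0+t)+C\omega. \tag{9}$$

Now use cells of diameter at most $\delta$, with $H_0=H(\delta)$. Lemma 6(i) gives $\omega\le4N\varepsilon^{-n}\delta$.

For the other bound on $\omega$, note that each of $\xi_1,\dots,\xi_M$ affects at most two blocks. By Lemma 6(ii) and McDiarmid's inequality, the continuous process $Z$ has sub-Gaussian increments for the metric $Cn\nu^{-3}\sqrt M\,\|\pi-\pi'\|$. Apply Dudley's inequality on each cell, take a union bound, and use $\delta\sqrt{H(\delta)}\le\int_0^\delta\sqrt H$. With probability at least $1-e^{-t}/3$,
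$$\omega\le Cn\nu^{-3}\sqrt M\Big(\int_0^\delta\sqrt{H(u)}\,du+\delta\sqrt t\Big).$$
Divide (9) by $M\ge N/(6n)$ and use $n^{3/2}\nu^{-3}\le\varepsilon^{-3n^2}$. ∎

## 6. Proof of Theorem 3

A global covering argument gives only $(\log N)^2/N$. To remove a logarithm, we approximate the model near $\pi_*$ by the image of a polynomial map and bound the local entropy of that image.

### A packing lemma

Give the variable $\theta_j$ weight $j$, so that $\prod_j\theta_j^{m_j}$ has *weighted degree* $\sum_j jm_j$. Let $T_j$ be the $j$-th Chebyshev polynomial.

**Lemma 7.** Let $Q$ map $[-1,1]^d$ into a Euclidean space of any dimension, with polynomial coordinates of weighted degree at most $d$. For $0<\delta\le r$, every $\delta$-separated subset of the image of $Q$ contained in $\{|z|\le r\}$ has at most $(Cr/\delta)^{2d}$ points.

Related bounds, involving the ambient dimension and the ordinary degree, appear in [12]. Using the weights saves a factor $d!$, which is what the sharp rate requires. We combine Dudley's random separation argument [3] with **Warren's theorem** [11, Theorem 2]: for $m\ge d$ real polynomials of degree at most $\ell$ in $d$ variables, the set where none vanishes has at most $2(4e\ell m/d)^d$ connected components.

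*Proof.* Let $z_i=Q(\theta^i)$, $1\le i\le J$, be the points, with $J\ge2$. Any two of the vectors $(z_i,r)$ span a parallelogram of area at least $\delta r$, and each has norm at most $\sqrt2r$. Their angle is therefore at least $\delta/(2r)$. A uniformly random hyperplane through the origin separates them with probability at least $\delta/(7r)$.

By a union bound, there are $m=\lceil14(r/\delta)\log J\rceil$ affine functions $\lambda_1,\dots,\lambda_m$ that do not vanish at the $z_i$ and give them distinct sign vectors. Move each $\theta^i$ slightly into $(-1,1)^d$, keeping these signs.

Substitute $\theta_j=T_j(x_j)$, and consider the $m+d$ polynomials
$$\lambda_l\big(Q(T_1(x_1),\dots,T_d(x_d))\big)\quad(l\le m),\qquad T_j'(x_j)\quad(j\le d).$$
All have ordinary degree at most $d$. Each $\theta^i$ has $d!$ real preimages $x$, and none of the polynomials vanishes at them. Preimages of different $\theta^i$ have different sign vectors. Two preimages of the same $\theta^i$ differ in some coordinate $x_j$, and by Rolle's theorem a zero of $T_j'$ lies between the two values.

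So all $J\,d!$ preimages lie in different components, and Warren's theorem gives $J\,d!\le2(4e(m+d))^d$. With $y=J^{1/d}$ and $d!\ge(d/e)^d$, we get
$$y\le8e^2\big(2+14(r/\delta)\log y\big)\le C(r/\delta)\sqrt y .$$
This proves the lemma. ∎

### The proof

In the rest of this section constants depend only on $k,\mathcal V,n$. Rescale $\mathcal V$ to $[-1,1]$. Hypothesis (A) holds with $\varepsilon=\min k$. Since $R\le B$, we may assume that $N$ is large.

For some $\beta>1$, the functions $k(x,\cdot,\cdot)$ extend holomorphically to a neighbourhood of $E_\beta^2$. Here $E_\beta$ is the closed ellipse with foci $\pm1$ whose semi-axes sum to $\beta$. If $F$ is holomorphic near $E_\beta^r$, Cauchy's estimate gives
$$F(v)=\sum_{\alpha\in\mathbb N^r}c_\alpha\prod_{i=1}^rT_{\alpha_i}(v_i),\qquad|c_\alpha|\le2^r\beta^{-|\alpha|}\sup_{E_\beta^r}|F|. \tag{10}$$
Put $\theta_j(\pi)=\int T_j\,d\pi\in[-1,1]$.

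**Step 1: a preliminary rate.** We match moments, as in [4]. By (4) and (10),
$$\rho(\pi,\pi')\le CN\sum_{j\ge1}\beta^{-j}|\theta_j(\pi)-\theta_j(\pi')|.$$
Rounding the first $C\log N$ moments to precision $c/N$ partitions $\Pi$ into at most $\exp(C\log^2N)$ cells of $\rho$-diameter at most 1. By (9), with probability at least $1-e^{-t}/3$,
$$R(\hat\pi)\le C(\log^2N+t)/N.$$
This proves the theorem when $t\ge\log^2N$, so assume $t\le\log^2N$. On the same event, $\hat\pi$ then belongs to
$$\Pi_0=\{\pi\in\Pi:R(\pi)\le N^{-1/2}\}.$$
Let $\mathcal T\subset\Pi_0$ contain $\pi_*$ and one point from each cell that meets $\Pi_0$.

**Step 2: uniform smallness on $\Pi_0$.** Write $\|u\|_2^2=\mathbb Eu^2$. By Lemma 6(iii), $s_\pi$ varies by at most $C(1-\nu)^i$ once $y_{-i:0}$ is fixed. Each such word has probability at least $\nu^{i+1}$. Hence
$$\|s_\pi\|_\infty\le\nu^{-(i+1)/2}\|s_\pi\|_2+C(1-\nu)^i.$$
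Take $i$ to be a small multiple of $\log N$ and use (6). For some constant $\gamma\in(0,1)$,
$$\|s_\pi\|_\infty\le N^{-\gamma}\qquad(\pi\in\Pi_0). \tag{11}$$

**Step 3: local entropy.** Fix $j=\lceil C\log N\rceil$ so that $s_\pi^{(j)}=g_\pi^{(j)}/g_{\pi_*}^{(j)}-1$ is uniformly within $1/N$ of $s_\pi$. Write $1+s_\pi^{(j)}=(1+a)/(1+a')$, where
$$1+a=\frac{p_\pi(y_{-j:0})}{p_{\pi_*}(y_{-j:0})},\qquad1+a'=\frac{p_\pi(y_{-j:-1})}{p_{\pi_*}(y_{-j:-1})}.$$
By (F1) and Lemma 6(iii), for any fixed $y_{\le-j-2}$,
$$p_\pi(y_{-j:0})=\sum_{y_{-j-1}}\ \prod_{i=-j-1}^0g_\pi(y_{\le i}).$$
So (11) gives $|a|\le N^{-\gamma/2}$ on $\Pi_0$. Summing over $y_0$ gives the same bound for $a'$.

The probability $p_\pi(y_{-j:0})$ is the integral against $\pi^{\otimes r}$, with $r\le C\log N$, of a product of at most $C\log N$ factors $k$. This product is bounded by $N^C$ on $E_\beta^r$. Truncating (10) at $|\alpha|\le\ell$ causes an error of at most
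$$N^C2^r(1-\beta^{-1/2})^{-r}\beta^{-\ell/2}\le N^{C'}\beta^{-\ell/2}.$$
The integral of the truncated series is a polynomial of weighted degree at most $\ell$ in the $\theta_i(\pi)$. Also $p_{\pi_*}(y_{-j:0})\ge\nu^{j+1}\ge N^{-C}$. The same statements hold for $y_{-j:-1}$.

Taking $\ell$ to be a large multiple of $\log N$, we approximate $a$ and $a'$ within $1/N$ by polynomials $\tilde a$ and $\tilde a'$ of weighted degree at most $\ell$. Set
$$Q=(1+\tilde a)\sum_{0\le l\le2/\gamma}(-\tilde a')^l-1.$$
For each word $y_{-j:0}$, this is a polynomial of weighted degree at most $d=\lceil C\log N\rceil$, so it involves only $\theta_1,\dots,\theta_d$. On $\Pi_0$ we have $\|s_\pi-Q(\theta(\pi))\|_\infty\le C/N$.

Define $\mathsf d(\pi,\pi')=\sqrt M\|s_\pi-s_{\pi'}\|_2$. Apply Lemma 7 in the space of functions of $y_{-j:0}$ with norm $\sqrt M\|\cdot\|_2$. The approximation error in this norm is at most $1/4$. Hence, for $1\le x\le r$,
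$$\text{an $x$-separated subset of }\{\pi\in\Pi_0:\mathsf d(\pi,\pi_*)\le r\}\text{ has at most }(Cr/x)^{2d}\text{ points.} \tag{12}$$

**Step 4: empirical norms.** Write $\Sigma(u)=\sum_{i=1}^{M-1}u(Y_{\le i})$. For $\pi,\pi'\in\mathcal T$ let $u=s_\pi-s_{\pi'}$ and $\bar u=\max_{y_0}|u|$. The function $\bar u$ depends only on $y_{<0}$, and $\mathbb E\bar u^2\le\nu^{-1}\mathbb Eu^2$.

By (11), each of $u^2$ and $\bar u^2$ is within $C/N$ of a function $\phi$ of $y_{-j:0}$ with $0\le\phi\le CN^{-2\gamma}$. By (F1), the terms of $\Sigma(\phi)$ in one residue class modulo $j+2$ are independent.

Put $\lambda=N^\gamma$, so that $\lambda(j+2)\phi\le1$. Apply Hölder's inequality over the residue classes, and use $e^x\le1+2x$ and $e^{-x}\le1-x/2$ on $[0,1]$. This gives
$$\mathbb Ee^{\lambda\Sigma(\phi)}\le e^{2\lambda\mathbb E\Sigma(\phi)},\qquad\mathbb Ee^{-\lambda\Sigma(\phi)}\le e^{-\lambda\mathbb E\Sigma(\phi)/2}.$$
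So $\frac12\mathbb E\Sigma(\phi)-1\le\Sigma(\phi)\le2\mathbb E\Sigma(\phi)+1$, except with probability at most $2e^{-N^\gamma}$. Since $\log|\mathcal T|+t\le C\log^2N$, there is an event $\mathcal E$ of probability at least $1-e^{-t}/3$ on which all pairs in $\mathcal T$ satisfy
$$\Sigma(u^2)\ge\tfrac14\mathsf d(\pi,\pi')^2-C,\qquad\Sigma(\bar u^2)\le C\big(\mathsf d(\pi,\pi')+1\big)^2. \tag{13}$$

**Step 5: chaining.** The terms of $\Sigma(u)$ are martingale differences, bounded by the predictable terms of $\Sigma(\bar u)$. By Hoeffding's lemma, for every real $\lambda$,
$$\mathbb E\exp\big(\lambda\Sigma(u)-\lambda^2\Sigma(\bar u^2)/2\big)\le1.$$
By (13), the process $\pi\mapsto\mathbf 1_{\mathcal E}\Sigma(s_\pi)$ on $\mathcal T$ therefore has sub-Gaussian increments for the metric $C(\mathsf d(\pi,\pi')+\mathbf 1_{\pi\ne\pi'})$. It vanishes at $\pi_*$.

On $\{\pi\in\mathcal T:\mathsf d(\pi,\pi_*)\le r\}$, with $r\ge1$, (12) bounds the entropy integral by $C\sqrt{\log|\mathcal T|}+Cr\sqrt d$. Apply Dudley's inequality for the $O(\log N)$ dyadic radii $1\le r\le C\sqrt N$. With probability at least $1-e^{-t}/3$, all $\pi\in\mathcal T$ satisfy
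$$\mathbf 1_{\mathcal E}\Sigma(s_\pi)\le C\big(\mathsf d(\pi,\pi_*)+1\big)\sqrt{\log N+t}+C\log N. \tag{14}$$

By (F2), Lemma 6(iii) and the inequality $\log(1+s)\le s-cs^2$ on the range of $s_\pi$,
$$-L(\pi)\le\Sigma(s_\pi)-c\,\Sigma(s_\pi^2)+C. \tag{15}$$
On the intersection of the three events, take $\pi\in\mathcal T$ in the cell of $\hat\pi$. Then $L(\pi)\le L(\hat\pi)+1\le2$. Combining (13), (14) and (15) gives $\mathsf d(\pi,\pi_*)^2\le C(\log N+t)$. By (6), $MR(\pi)\le C(\log N+t)$. Finally, (3) and $\rho(\pi,\hat\pi)\le1$ give $MR(\hat\pi)\le MR(\pi)+1+B$. ∎

## 7. Proof of Theorem 4

**Lemma 8.** Fix $n$ and a kernel $k\ge\varepsilon$. For each large $N$, suppose we are given a law $\pi_0$ and functions $e_1,\dots,e_d$ with $|e_i|\le2$ and $\int e_i\,d\pi_0=0$, where $d\to\infty$ and $d=O(\log N)$. For small $z\in\mathbb R^d$ put $\pi_z=(1+\sum_iz_ie_i)\pi_0$.

Suppose that for every $z\in\mathbb R^d$ some $[-1,1]$-valued function $F$ of $O(\log N)$ consecutive blocks satisfies
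$$\Big|\frac{d}{ds}\,\mathbb E_{\pi_{sz}}F\,\Big|_{s=0}\Big|\ge N^{-1/20}|z|. \tag{16}$$
Then, for large $N$, $cd/N$ is a lower bound over a set of $2^d$ laws of diameter at most $N^{-1/3}$. Here $c>0$ depends only on $n$ and $\varepsilon$.

*Proof.* Constants in $O(\cdot)$ affect only how large $N$ must be. Choose $j=O(\log N)$ such that $G(\pi):=g^{(j)}_\pi$ is uniformly within $1/N$ of $g_\pi$. Regard $G(\pi)$ as an element of $L^2(p_{\pi_0})$, with norm $\|\cdot\|_0$.

Let $|z|\le N^{-2/5}$, and let $y$ be a word of $O(\log N)$ blocks. The ratio $p_{\pi_z}(y)/p_{\pi_0}(y)$ is the conditional expectation under $\pi_0$, given $y$, of a product of $O(\log N)$ factors $1+\sum_iz_ie_i(V)$. So it equals 1, plus a term linear in $z$ of size $O(N^{-3/8})$, plus $O(N^{-3/4})$. Hence there is a linear map $J$ with
$$G(\pi_z)=G(\pi_0)+Jz+O(N^{-3/4}).$$
Likewise $\mathbb E_{\pi_z}F$ is within $O(N^{-3/4})$ of its linearisation. The ratios lie in $[1/2,2]$, so (6) gives, for every law $\pi$,
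$$c\|G(\pi)-G(\pi_z)\|_0-C/N\le\sqrt{R(\pi_z,\pi)}\le C\|G(\pi)-G(\pi_z)\|_0+C/N. \tag{17}$$

Take $|z|=N^{-2/5}$. By (16), Pinsker's inequality, (3) and (17),
$$\tfrac12N^{-9/20}\le|\mathbb E_{\pi_z}F-\mathbb E_{\pi_0}F|\le O(\sqrt{\log N})\big(\|Jz\|_0+N^{-3/4}\big).$$
By linearity, $\|Jz\|_0\ge N^{-1/12}|z|$ for all $z$.

Let $r=\kappa\sqrt{d/N}$, with $\kappa\le1$ a small constant. By volume comparison, the ball of radius $r$ in the $d$-dimensional range of $J$ contains $2^d$ points $Jz$ that are $r/2$-separated. Their preimages satisfy $|z|\le\sqrt d\,N^{-5/12}\le N^{-2/5}$. The corresponding laws form a set of diameter at most $N^{-1/3}$, and the points $G(\pi_z)$ are $2r/5$-separated.

By (F2), (3) and (17),
$$\mathrm{KL}(P_{\pi_z}\|P_{\pi_0})\le MR(\pi_z,\pi_0)+3B\le C\kappa^2d+C.$$
For small $\kappa$ and large $d$, Fano's inequality shows that every test among these laws errs with probability at least $1/2$ under one of them. Apply this to the test that chooses the $G(\pi_z)$ nearest to $G(\tilde\pi)$. An error implies $\|G(\tilde\pi)-G(\pi_z)\|_0\ge r/5$ for the true $z$. Then (17) gives $R(\pi_z,\tilde\pi)\ge cd/N$. ∎

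For every $n\ge2$, the infinite graph contains the path $b_0,a_0,b_2,a_2,\dots$. Any $l$ consecutive games on it lie in at most $l+1$ consecutive blocks.

### Parts (a) and (b)

Let $\pi_0$ be the arcsine law on $[-1,1]$. The functions $e_0=1$ and $e_i=\sqrt2\,T_i$ are orthonormal in $L^2(\pi_0)$. Given $c_i>0$ with $\sum_{i\ge1}c_i\le1/4$, put
$$A_b(v,w)=\sum_{i\ge0}c_{2i+b}\,e_{2i+b}(v)\,e_i(w),\qquad b\in\{1,2\}.$$
Then $|A_b|\le1/2$. Let a game produce four independent signs with means $A_1(v,w)$, $A_2(v,w)$, $A_1(w,v)$ and $A_2(w,v)$. This kernel satisfies $k\ge4^{-4}$.

Given $i\ge1$, set $i_0=i$ and write $i_{m-1}=2i_m+b_m$ with $b_m\in\{1,2\}$, until $i_l=0$. Then $l\le\log_2(i+1)$. On a path of $l$ games, a suitable product $F_i$ of one sign from each game has mean
$$\mathbb E_\pi F_i=\int\prod_{m=1}^lA_{b_m}(v_{m-1},v_m)\,\pi(dv_0)\cdots\pi(dv_l).$$
Differentiate at $\pi_0$. Since $\int A_b(v,w)\pi_0(dv)=0$, only the term that perturbs $v_0$ survives. Since $\int A_b(v,w)e_m(w)\pi_0(dw)=c_{2m+b}e_{2m+b}(v)$, we get
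$$\frac d{ds}\,\mathbb E_{\pi_{sz}}F_i\,\Big|_{s=0}=\gamma_iz_i,\qquad\gamma_i=\prod_{m=0}^{l-1}c_{i_m}.$$
Thus (16) holds whenever $\min_{i\le d}\gamma_i\ge\sqrt d\,N^{-1/20}$.

For (a), take $c_i=4^{-i-1}$. The kernel is analytic because $|T_i|\le2^i$ on the ellipse $E_2$. We have $\gamma_i\ge4^{-3i}$, so Lemma 8 applies with $d=\lfloor(\log N)/100\rfloor$.

For (b), take $c_i=1/(8i^2)$ and $d=\lfloor(D/3)\log_2N\rfloor$. For $i\le d$ we have $\gamma_i\ge(8d^2)^{-\log_2(d+1)}=N^{-o(1)}$, so Lemma 8 applies. The resulting class has $H(u)=0$ for $u\ge N^{-1/3}$. For smaller $u$ it has $H(u)\le d\log2\le D\log(1/u)$.

### Part (c)

Take $r$ equally spaced points $v_1,\dots,v_r$ spanning $\mathcal V$, and let $K=(v_i/(v_i+v_j))_{i,j}$. By Cauchy's determinant formula, every principal minor satisfies
$$\det K_S=2^{-|S|}\prod_{i<j\in S}\Big(\frac{v_i-v_j}{v_i+v_j}\Big)^2\ge\det K\ge e^{-Cr^2}. \tag{18}$$
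The last step uses $m!/r^m\ge e^{-r}$.

For $w\in(0,\infty)^r$ put $W=\operatorname{diag}(w)$ and $\alpha_l(w)=w^{\top}(KW)^{l-1}\mathbf 1$. If $\sum_i w_i=1$, this is the probability under $\sum_i w_i\delta_{v_i}$ that each player on a path of $l$ players beats the next.

The matrix $KW$ is similar to a positive definite matrix. Call its eigenvalues $\lambda_1,\dots,\lambda_r$. Since $K+K^{\top}=\mathbf 1\mathbf 1^{\top}$, the matrix determinant lemma gives
$$1+\sum_{l\ge1}\alpha_lx^l=\frac{\det(I+xKW)}{\det(I-xKW)}=\exp\Big(\sum_{l\text{ odd}}\frac{2x^l}l\sum_i\lambda_i^l\Big).$$
So the Jacobian determinant of $\alpha=(\alpha_1,\alpha_3,\dots,\alpha_{2r-1})$ with respect to $\lambda$ is $\pm2^r\prod_{i<j}(\lambda_i^2-\lambda_j^2)$. The elementary symmetric functions of $\lambda$ are
$$\sigma_l=\sum_{|S|=l}\det K_S\prod_{i\in S}w_i,$$
and their Jacobian determinant with respect to $\lambda$ is $\pm\prod_{i<j}(\lambda_i-\lambda_j)$. Hence
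$$\Big|\det\frac{\partial\alpha}{\partial w}\Big|=2^r\prod_{i<j}(\lambda_i+\lambda_j)\,\Big|\det\frac{\partial\sigma}{\partial w}\Big|.$$

On $[1,2]^r$, the AM–GM inequality and (18) bound the product below by $(\det KW)^{(r-1)/2}\ge e^{-Cr^3}$. The polynomial $\det(\partial\sigma/\partial w)$ has degree less than $r$ in each variable. Its lexicographically leading coefficient is $\prod_l\det K_{\{1,\dots,l\}}\ge e^{-Cr^3}$.

The coefficients of a univariate polynomial of degree less than $r$ are at most $C^r$ times its sup norm on $[1,2]$. Applying this in each variable, we find $w\in[1,2]^r$ with $|\det(\partial\alpha/\partial w)|\ge e^{-Cr^3}$. This determinant is homogeneous of degree $r(r-1)$. So the bound persists, with a larger $C$, after normalising to $\sum_i w_i=1$. Then $w_i\ge1/(2r)$.

At this point the entries of $\partial\alpha/\partial w$ lie in $[0,2r]$, so its singular values are at most $2r^2$. At least $\lceil r/2\rceil$ of them are therefore at least $e^{-Cr^2}$. Consequently the hyperplane of zero-sum vectors contains a subspace of dimension $d=\lceil r/2\rceil-1$ on which
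$$|(\partial\alpha/\partial w)u|\ge e^{-Cr^2}|u|.$$
Let $u_1,\dots,u_d$ be an orthonormal basis of it. Take $\pi_0=\sum_i w_i\delta_{v_i}$ and $e_l(v_i)=u_{l,i}/(rw_i)$. If $r=\lfloor c\sqrt{\log N}\rfloor$ with $c$ small, then (16) holds with $F$ the indicator of one of the path events. Lemma 8 completes the proof. ∎

## 8. Proof of Theorem 5

By (3), $R(\pi,\pi')=0$ if and only if $p_\pi=p_{\pi'}$. Dilations preserve $p_\pi$. For the converse, work in real $L^2(\pi)$ and put
$$Kf(v)=\int\frac v{v+w}f(w)\,\pi(dw),\qquad g=K1,\qquad Gf=gf.$$
The function $g$ is continuous and strictly increasing. The operator $K$ is injective. Indeed, $Kf=0$ implies
$$0=\iint\frac{f(v)f(w)}{v+w}\,\pi(dv)\pi(dw)=\int_0^\infty\Big(\int e^{-sv}f(v)\,\pi(dv)\Big)^2ds,$$
so $f=0$ by uniqueness of Laplace transforms.

Call $O_1\cdots O_l1$ a *word* if $l\ge0$ and each $O_i\in\{K,K^*,KG\}$.

**The words span $L^2(\pi)$.** Their closed span $S$ is invariant under $K$ and $K^*$, so $KS^\perp\subset S^\perp$. For $f\in S$, write $Gf=f_1+f_2$ with $f_1\in S$ and $f_2\in S^\perp$. Then $Kf_2=KGf-Kf_1$ lies in both $S$ and $S^\perp$. By injectivity, $f_2=0$. Thus $GS\subset S$, so $S$ contains all polynomials in $g$. These are dense.

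**For $n\ge3$, their inner products are determined by $p_\pi$.** The infinite graph contains a comb. Its spine is $\dots,b_0,a_0,b_4,a_4,\dots$, and its teeth are the edges $a_{4i}b_{4i+2}$ and $b_{4i}a_{4i-2}$.

Fix a spine player of strength $v$. A word $f(v)$ is the conditional probability of prescribed outcomes on one side of that player. Each $K$ or $K^*$ prescribes the next spine game, and each $G$ prescribes a win on the tooth of the spine player just reached. The fixed player's own tooth is not used.

Place two words $f,\tilde f$ on opposite sides of the player. Then $\langle f,\tilde f\rangle$ and $\langle f,G\tilde f\rangle$ are probabilities of events under $p_\pi$.

**Conclusion for $n\ge3$.** Suppose $p_\pi=p_{\pi'}$, and mark the objects attached to $\pi'$ with primes. Sending each word to the corresponding word defines a unitary map $U:L^2(\pi)\to L^2(\pi')$ with
$$U1=1,\qquad UK=K'U,\qquad UG=G'U.$$
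So $U(g^l)=(g')^l$ for all $l$. Comparing moments, $g$ under $\pi$ has the same law as $g'$ under $\pi'$. Therefore $\psi=(g')^{-1}\circ g$ carries $\pi$ to $\pi'$. Moreover $U^{-1}f=f\circ\psi$, since this holds for polynomials in $g'$.

The identity $K=U^{-1}K'U$ now says that
$$\frac v{v+w}=\frac{\psi(v)}{\psi(v)+\psi(w)}\qquad\pi\otimes\pi\text{-almost everywhere}.$$
Hence $\psi(v)/v$ is $\pi$-almost surely constant, and $\pi'$ is a dilation of $\pi$.

**Consistency.** By (3), $R(\pi_*,\cdot)$ is a uniform limit of the weakly continuous functions $R_{j-1}/j$. The set of laws on $\mathcal V$ is compact, and the Wasserstein distance metrises its weak topology. So $R(\pi_*,\cdot)$ is bounded away from zero outside any neighbourhood of its zero set. Theorem 3 then gives consistency.

**The case $n=2$.** The infinite graph consists of two disjoint paths. By inclusion–exclusion and independence of disjoint runs of games, $p_\pi$ is determined by the numbers $\langle1,K^l1\rangle$, $l\ge1$. The map $v\mapsto v_-v_+/v$ exchanges $K$ and $K^*$, so it preserves these numbers. For a law with two atoms of unequal weight, the image under this map is not a dilation of the law. ∎
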